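\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\M}{\mathbb M}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\thn}{\textnormal{\th}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NTP}{\mathrm{NTP}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Free amalgamation along triangle-free graphs]{Free amalgamation along triangle-free graphs:\\ a short proof of Conant's theorem}
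\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conant's structure theorem for free homogeneous structures, in the full generality of free amalgamation theories. The main lemma says that types of disjoint pairs can be amalgamated along any triangle-free graph. Applied to a square, it gives $\NSOP_4$. Applied to an unwound triangle, it shows that a modular $\NSOP_3$ free amalgamation theory is simple. Elimination of hyperimaginaries and weak elimination of imaginaries follow from one application of Neumann's lemma. The proof does not use symmetry of the amalgamation relation.
\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Conant's paper \cite[Theorem 1.1]{Co} is the following.

\begin{main}\label{A}
Let $T$ be the theory of a countably infinite ultrahomogeneous structure in a finite relational language whose age is closed under free amalgamation.
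\begin{enumerate}
\item[(a)] $T$ has elimination of hyperimaginaries and weak elimination of imaginaries, and is rosy with $U^{\thn}(T)=1$.
\item[(b)] $T$ is $\NSOP_4$. Moreover, $T$ is simple if and only if it is $\NTP_2$, if and only if it is $\NSOP_3$.
\item[(c)] If $T$ is simple, then it is supersimple of $SU$-rank $1$, and $1$-based.
\end{enumerate}
\end{main}

Conant deduces this from results about an axiomatically defined class of theories, and we prove those results too. Let $T$ be complete, with monster model $\M$. Sets and tuples are small but possibly infinite, and \emph{closed} means algebraically closed in $\M$. Consider the following axioms for a ternary relation $\ind$ on subsets of $\M$.

\begin{description}
\item[Invariance] $\ind$ is preserved by $\Aut(\M)$.
\item[Monotonicity] If $A\ind_C B$, $A_0\subseteq A$ and $B_0\subseteq B$, then $A_0\ind_C B_0$.
\item[Full existence] If $C$ is closed, then for all $a$ and $B$ there is $a'\equiv_C a$ with $a'\ind_C B$.
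\item[Stationarity] If $a,b,C$ are closed, $C\subseteq a\cap b$, $a'\equiv_C a$, $a\ind_C b$ and $a'\ind_C b$, then $a'b\equiv_C ab$.
\item[Freedom] If $A\ind_C B$ and $C\cap AB\subseteq D\subseteq C$, then $A\ind_D B$.
\item[Closure] If $A,B,C$ are closed, $C\subseteq A\cap B$ and $A\ind_C B$, then $AB$ is closed.
\end{description}

A \emph{free amalgamation theory} is one with a relation that satisfies these six axioms together with symmetry and full transitivity. Write $\ind^d$ for nondividing, and write $A\ind^a_C B$ if $\acl(AC)\cap\acl(BC)=\acl(C)$. The theory is \emph{modular} if $\ind^a$ is base monotone, that is, if $A\ind^a_C B$ and $C\subseteq K\subseteq B$ imply $A\ind^a_K B$.

\begin{main}\label{B}
Suppose that $T$ has a relation satisfying the six axioms above.
\begin{enumerate}
\item $T$ is $\NSOP_4$.
\item The following are equivalent: {\rm(i)} $T$ is simple; {\rm(ii)} $T$ is $\NTP_2$; {\rm(iii)} $T$ is modular and $\NSOP_3$; {\rm(iv)} $\ind^d=\ind^a$ in $\M$.
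\item $T$ has elimination of hyperimaginaries and weak elimination of imaginaries.
\item If $T$ is modular, then $T$ is rosy and $\ind^{\thn}=\ind^a$ in $\M^{\eq}$. If $T$ is simple, then it is $1$-based.
\end{enumerate}
\end{main}

\subsection*{Previous proofs}
For free amalgamation theories, Theorem \ref{B} is due to Conant \cite{Co}. Part (1) generalizes an argument of Patel \cite{Pat}. In the setting of Theorem \ref{A}, weak elimination of imaginaries also follows from Macpherson and Tent \cite[Lemma 2.7]{MT}, and $1$-basedness was obtained independently by Palac\'in \cite{Pal}.

Two parts of \cite{Co} are long. The first is (iii)$\Rightarrow$(i). There one reduces $k$-inconsistency to $2$-inconsistency, builds a double sequence by a recursion with three invariants, and applies a two-formula criterion for $\SOP_3$. The published reduction had a gap, which Kruckman repaired \cite[Proposition 10.1]{Co}. Mutchnik \cite{MuC} recovers the implication using Kim-independence and a construction adapted from Conant's: he shows that a free amalgamation theory is $\NSOP_1$ or $\SOP_3$, and that a modular $\NSOP_1$ one is simple. The first of these statements is now known for all theories, by Mutchnik's theorem $\SOP_1=\SOP_2$ \cite{Mu2} and Chernikov's theorem $\SOP_2=\SOP_3$ \cite{Ch}. The latter rests on the modeling theorem for treetop indiscernibles.

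The second long part is (3). There Zorn's lemma gives a minimal common intersection of an indiscernible sequence inside an equivalence class, and a recursion using the Erd\H{o}s--Rado theorem shows that this intersection is bounded over the class.

\subsection*{What is new}
The contribution is the proof, which replaces both long parts.

\begin{itemize}
\item We prove an amalgamation lemma for arbitrary triangle-free graphs (Proposition \ref{graph}). With it, the definition of $\NSOP_3$ directly yields amalgamation of triangles (Proposition \ref{triangle}), and simplicity follows by a short induction. There is no reduction to $2$-inconsistency and no auxiliary criterion for $\SOP_3$. Neither Kim-independence nor tree indiscernibles appear.
\item We show that a hyperimaginary is definable over the intersection of \emph{any} two closed representatives (Lemma \ref{meet}). Neumann's lemma supplies a suitable pair, so no minimal intersection has to be found.
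\item Symmetry of $\ind$ is never used. As a result, Theorem \ref{B} covers strictly more theories than the free amalgamation theories (Remark \ref{tournament}).
\end{itemize}

Several ingredients have precedents. Lemma \ref{star} is a variant of \cite[Lemma 7.6]{Co}, and the proof of Lemma \ref{meet} streamlines that of \cite[Lemma 5.5]{Co}. The $\TP_2$ argument was already short and is Conant's. The cyclic three-sequence pattern in Proposition \ref{triangle} goes back to Shelah's treatment of the triangle-free graph \cite{Sh}; compare Evans and Wong \cite{EW}, Mutchnik \cite[Section 4]{Mu3}, and the helix maps discussed in \cite{MuR}. Taking many copies of a tuple so that one of them avoids a given set is borrowed from Kruckman's repair. The use of Neumann's lemma for imaginaries is classical; see \cite{CP}, \cite[Proposition 4.25]{CK} and, for hyperimaginaries, \cite{CH}. None of these arguments is assumed below. We quote only the general facts in the next section.

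\section{Conventions and standard facts}

We identify a tuple with its range when convenient. For a partial type $R(u,u')$, a \emph{chain} is a sequence $(d_i)_{i<\omega}$ with $R(d_i,d_j)$ for all $i<j$. An \emph{$n$-cycle} is a sequence $(d_i)_{i\in\mathbb Z/n}$ with $R(d_i,d_{i+1})$ for all $i$.

The theory is $\NSOP_n$ if $\tp(d_0,d_1)$ has an $n$-cycle for every indiscernible sequence $(d_i)_{i<\omega}$. In that case, every partial type over a set $C$ that has a chain also has an $n$-cycle: take a $C$-indiscernible chain, append $C$ to every term, and move the resulting cycle so that its copy of $C$ is $C$.

The theory has $\TP_2$ if there are a formula $\varphi(x,y)$, an integer $k$ and an array $(b^n_i)_{n,i<\omega}$ such that each row $\{\varphi(x,b^n_i):i<\omega\}$ is $k$-inconsistent and each path $\{\varphi(x,b^n_{f(n)}):n<\omega\}$ is consistent. Finally, $a\ind^d_C b$ means that for every $C$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0=b$, there is $a'$ with $a'b_i\equiv_C ab$ for all $i$.

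We use the following facts, none of which concerns free amalgamation.

\begin{enumerate}
\item[(F1)] (Neumann's lemma \cite{Ne}.) Let a group $G$ act on a set with finite subsets $P$ and $Q$. If every element of $Q$ has an infinite orbit, then $gP\cap Q=\emptyset$ for some $g\in G$.
\item[(F2)] In every theory, $\ind^a$ satisfies extension and local character \cite[Proposition 1.5]{Ad}. Also, $\ind^d$ is base monotone and implies $\ind^a$ \cite{CH}.
\item[(F3)] A theory is simple if and only if $\ind^d$ is symmetric \cite{Ki}. Simple theories are $\NTP_2$ and $\NSOP_3$ \cite{Sh}. In a simple theory, nonforking $\ind^f$ equals $\ind^d$. It extends to hyperimaginaries, where it is base monotone and is preserved by taking bounded closures of the two sides \cite{HKP}.
\end{enumerate}

We also need two routine observations about indiscernible sequences. First, the terms of a $D$-indiscernible sequence $(b_i)_{i<\omega}$ can be enlarged to enumerations of the sets $\acl(Db_i)$ so that the sequence remains $D$-indiscernible. To see this, choose enumerations of the same type over $D$, extract a $D$-indiscernible sequence by Ramsey's theorem and compactness, and move its subtuples back to the $b_i$. The second observation is the following.

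\begin{lemma}\label{root}
Let $(b_i)_{i<\omega}$ be an indiscernible sequence of closed tuples, and call $K=b_0\cap b_1$ its \emph{root}. Then the sequence is $K$-indiscernible, and $\acl(b_{<n})\cap b_n=K$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Suppose that the $s$-th coordinate of $b_n$ is algebraic over $b_{<n}$. The $s$-th coordinates of the tuples $b_m$ with $m\geq n$ all realize the same algebraic type over $b_{<n}$, so two of them coincide. By indiscernibility, the $s$-th coordinate is constant along the sequence. Hence, for every $n\geq1$, the set $\acl(b_{<n})\cap b_n$ consists exactly of the values of the constant coordinates. Both claims follow.
\end{proof}

\section{Amalgamation along triangle-free graphs}

Until the end of Section \ref{sec:im}, assume that $\ind$ satisfies the six axioms.

Fix a closed set $C$. A \emph{$C$-tuple} is a closed tuple containing $C$. Two $C$-tuples $a,b$ are \emph{disjoint over $C$} if $a\cap b=C$, and in that case we call $\tp(a,b/C)$ a \emph{link}. A sequence of $C$-tuples $b_0,b_1,\dots$ is \emph{free} if $b_i\ind_C b_{<i}$ for all $i>0$.

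\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] The union of a nonempty finite free sequence is closed. The type of the sequence over $C$ is determined by the types of its terms over $C$.
\item[(b)] If $a,b$ are $C$-tuples and $a\ind_C b$, then $a\cap b=C$.
\item[(c)] Let $A\supseteq C$ be closed, and suppose that $A\cap b\subseteq C$ and $A\cap D\subseteq C$. Then there is $b'\equiv_A b$ with $b'\ind_C D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Induct on the length, using closure for the first claim, and invariance and stationarity for the second.

(b) Suppose that two coordinates satisfy $a_s=b_t\notin C$. As $C$ is closed, there is $b'\equiv_C b$ with $b'_t\neq b_t$. Choose $a'\equiv_C a$ with $a'\ind_C bb'$. By monotonicity and (a), $a'b\equiv_C ab\equiv_C a'b'$. Hence $b_t=a'_s=b'_t$, a contradiction.

(c) Choose $b'\equiv_A b$ with $b'\ind_A D$. Then $A\cap b'=A\cap b$, so $A\cap b'D\subseteq C$. Freedom gives $b'\ind_C D$.
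\end{proof}

\begin{lemma}\label{star}
Let $(b_i)_{i<n}$ be a finite free sequence, and let $p(x)$ be the type over $C$ of a $C$-tuple. For each $i<n$, let $p_i(x,y_i)$ be a link extending $p(x)$ and $\tp(b_i/C)$. Then $p(x)\cup\bigcup_{i<n}p_i(x,b_i)$ is consistent.
\end{lemma}

\begin{proof}
Fix $a\models p$. Every realization of $p_i(a,y_i)$ meets $a$ in $C$. So by Lemma \ref{basic}(c), with $A=a$, we can successively choose $b'_i\models p_i(a,y_i)$ with $b'_i\ind_C b'_{<i}$. By Lemma \ref{basic}(a), some automorphism over $C$ sends $(b'_i)_{i<n}$ to $(b_i)_{i<n}$. The image of $a$ is the required realization.
\end{proof}

A \emph{diagram} on a graph assigns to each vertex $v$ the type $p_v(x_v)$ over $C$ of a $C$-tuple, and to each edge $\{u,v\}$ a link $p_{uv}(x_u,x_v)$ extending $p_u(x_u)\cup p_v(x_v)$. A \emph{realization} of the diagram is a family $(a_v)$ satisfying all these types.

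\begin{proposition}\label{graph}
Every diagram on a triangle-free graph has a realization whose members are pairwise disjoint over $C$.
\end{proposition}

\begin{proof}
Given the types $p_v$, disjointness over $C$ is expressed by inequalities between coordinates. So by compactness we may assume that the vertices are $0,\dots,n-1$. We choose $a_0,a_1,\dots$ in turn, with the extra requirement
\[
a_v\ind_C D_v,\qquad\text{where } D_v=\bigcup\{a_u: u<v,\ u\text{ not adjacent to }v\}.
\]

Suppose that the $a_u$ with $u<v$ have been chosen. The earlier neighbours of $v$ are pairwise nonadjacent, because there are no triangles. By the extra requirement and monotonicity, their tuples form a free sequence. Let $N$ be the union of $C$ and these tuples. Then $N$ is closed by Lemma \ref{basic}(a), and Lemma \ref{star} gives $a\models p_v$ with the prescribed links to all earlier neighbours.

These links give $N\cap a=C$. Pairwise disjointness of the earlier tuples gives $N\cap D_v\subseteq C$. So Lemma \ref{basic}(c) yields $a_v\equiv_N a$ with $a_v\ind_C D_v$. This tuple still has the prescribed links, so it is disjoint over $C$ from its earlier neighbours. It is disjoint over $C$ from the other earlier tuples by Lemma \ref{basic}(b).
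\end{proof}

\section{Squares, triangles and simplicity}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $(d_i)_{i<\omega}$ be indiscernible. We may enlarge its terms so that they are closed. Let $C$ be the root. By Lemma \ref{root}, $p(x,y)=\tp(d_0,d_1/C)$ is a link whose two ends have the same type over $C$. Thus $p(x_0,x_1)$, $p(x_1,x_2)$, $p(x_2,x_3)$, $p(x_3,x_0)$ form a diagram on a square. It is realized by Proposition \ref{graph}.
\end{proof}

To amalgamate a triangle, we unwind it into a triangle-free graph and use $\NSOP_3$ to close it up again.

\begin{proposition}\label{triangle}
Suppose that $T$ is $\NSOP_3$. Then every diagram $p(x,y)$, $q(y,z)$, $r(z,x)$ on a triangle, over a closed set $C$, has a realization $(a,b,c)$ with $a\cap\acl(bc)=C$.
\end{proposition}

\begin{proof}
Fix a cardinal $\lambda$ greater than $|\acl(bc)|$ for $(b,c)\models q$. Take vertices $x^\alpha_i,y_i,z_i$ for $i<\omega$ and $\alpha<\lambda$, with the edges and links
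\[
p(x^\alpha_i,y_j),\qquad q(y_i,z_j),\qquad r(z_i,x^\alpha_j)\qquad(i<j<\omega,\ \alpha<\lambda).
\]
A triangle in this graph would have vertices $x^\alpha_i,y_j,z_k$ with $i<j<k<i$, so there is none. By Proposition \ref{graph}, the diagram is realized by tuples $a^\alpha_i,b_i,c_i$ that are pairwise disjoint over $C$.

Let $R\big((\bar x,y,z),(\bar x',y',z')\big)$, where $\bar x=(x^\alpha)_{\alpha<\lambda}$, be the partial type over $C$ asserting
\[
p(x^\alpha,y'),\qquad q(y,z'),\qquad r(z,x'^{\alpha}),\qquad x^\alpha\cap x^\beta=C
\]
for all $\alpha<\lambda$ and all $\beta\neq\alpha$. The tuples $(\bar a_i,b_i,c_i)$ form a chain for $R$. By $\NSOP_3$, there are $d_0,d_1,d_2$ with $R(d_0,d_1)$, $R(d_1,d_2)$ and $R(d_2,d_0)$.

Let $(a^\alpha)_{\alpha<\lambda}$ be the $\bar x$-part of $d_0$, let $b$ be the $y$-part of $d_1$, and let $c$ be the $z$-part of $d_2$. Then $p(a^\alpha,b)$, $q(b,c)$ and $r(c,a^\alpha)$ hold for every $\alpha$. The sets $a^\alpha\setminus C$ are pairwise disjoint and $\lambda>|\acl(bc)|$, so one of them misses $\acl(bc)$. Take $a$ to be that $a^\alpha$.
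\end{proof}

When algebraic closure is trivial, as in Theorem \ref{A}, the condition $a\cap\acl(bc)=C$ is automatic and the index $\alpha$ can be dropped.

\begin{proof}[Proof of Theorem \ref{B}(2)]
Assume (iv). Then $\ind^d$ is symmetric and $\ind^a$ is base monotone, so (i) and (iii) hold by (F2) and (F3). Also (i) implies (ii). It remains to derive (iv) from each of (ii) and (iii). In both cases we prove the following statement.

\begin{itemize}
\item[$(*)$] If $C$ is closed, $p(x,y)=\tp(a,b_0/C)$ is a link and $I=(b_i)_{i<\omega}$ is $C$-indiscernible, then $\bigcup_{i<\omega}p(x,b_i)$ is consistent.
\end{itemize}

To see that this suffices, let $a\ind^a_D b_0$ and let $(b_i)_{i<\omega}$ be $D$-indiscernible. Enlarge $a$ to $\acl(Da)$ and each $b_i$ to $\acl(Db_i)$, preserving indiscernibility. The root then contains $\acl(D)$, so $(*)$ applies with $C=\acl(D)$. Hence $\ind^a$ implies $\ind^d$. The converse is in (F2).

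\smallskip
\emph{(ii) implies $(*)$.} Suppose that $(*)$ fails. Then $\{\varphi(x,b_i):i<\omega\}$ is $k$-inconsistent for some $\varphi\in p$ and some $k$. Successively choose rows $I^n=(b^n_i)_{i<\omega}\equiv_C I$ with $I^n\ind_C I^{<n}$. By monotonicity, every path $(b^n_{f(n)})_{n<\omega}$ is a free sequence. So $\bigcup_n p(x,b^n_{f(n)})$ is consistent, by Lemma \ref{star} and compactness. Thus $\varphi$ witnesses $\TP_2$.

\smallskip
\emph{(iii) implies $(*)$.} Let $K$ be the root of $I$, so that $C\subseteq K\subseteq b_0$. By modularity, $\acl(aK)\cap b_0=K$. Replacing $C$ by $K$ and enlarging $a$ to $\acl(aK)$, we may assume that $C$ is the root.

By induction on $n\geq1$, we find
\[
a_n\models\bigcup_{i<n}p(x,b_i)\qquad\text{with}\qquad a_n\cap\acl(b_{<n})=C.
\]
Take $a_1=a$. Given $a_n$, let $d$ enumerate $\acl(b_{<n})$. We have $a_n\cap d=C$ by induction and $d\cap b_n=C$ by Lemma \ref{root}. Therefore $\tp(a_n,d/C)$, $\tp(d,b_n/C)$ and $p$ are links forming a diagram on a triangle. Proposition \ref{triangle} and an automorphism over $C$ give $a_{n+1}$ with
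\[
a_{n+1}d\equiv_C a_nd,\qquad a_{n+1}\models p(x,b_n),\qquad a_{n+1}\cap\acl(db_n)=C.
\]
This completes the induction, and $(*)$ follows by compactness.
\end{proof}

\section{Imaginaries}\label{sec:im}

A hyperimaginary $a_E$ is the class of a tuple $a$ under a $\emptyset$-type-definable equivalence relation $E$. Elimination of hyperimaginaries says that each $a_E$ is interdefinable with a sequence of imaginaries. Weak elimination of imaginaries says that for each $e\in\M^{\eq}$ there is a finite real tuple $c\in\acl^{\eq}(e)$ with $e\in\dcl^{\eq}(c)$.

\begin{lemma}\label{meet}
Let $a,a'$ be closed tuples with $E(a,a')$, and let $C=a\cap a'$. Then $E(a,b)$ holds for every $b\equiv_C a$. In other words, $a_E$ is definable over $C$.
\end{lemma}

\begin{proof}
The set $C$ is closed. Lemma \ref{basic}(c), with $A=a'$, gives $a''\equiv_{a'}a$ with $a''\ind_C a$. Then $E(a'',a')$, and hence $E(a'',a)$. So one free pair of realizations of $\tp(a/C)$ is $E$-related. By Lemma \ref{basic}(a), all such pairs are. Given $b\equiv_C a$, choose $d\equiv_C a$ with $d\ind_C ab$. Then $E(d,a)$ and $E(d,b)$, so $E(a,b)$.
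\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $e=a_E$ and $G=\Aut(\M/e)$. Adding coordinates that $E$ ignores does not change $G$, so we may assume that $a$ is closed. Let $F$ be the set of elements of $a$ with infinite $G$-orbit. By (F1), every finite part of the conditions
\[
x\equiv a,\qquad E(x,a),\qquad x\cap F=\emptyset
\]
is satisfied by $g(a)$ for some $g\in G$. Let $a'$ satisfy all of them, and put $C=a\cap a'$. Then every element of $C$ has a finite $G$-orbit, and $e$ is definable over $C$ by Lemma \ref{meet}.

If $e$ is an imaginary, then it is definable over a finite tuple $c$ from $C$, and $c\in\acl^{\eq}(e)$. This proves weak elimination of imaginaries.

In general, for each finite tuple $c$ from $C$, let $o_c\in\M^{\eq}$ code the finite set $Gc$. Clearly $G$ fixes every $o_c$. Conversely, suppose that $\sigma\in\Aut(\M)$ fixes every $o_c$. For each $c$ there is $g\in G$ with $\sigma g(c)=c$, and then $\sigma g(a)\equiv_c a$ and $E(\sigma g(a),\sigma(a))$. By compactness there is $b\equiv_C a$ with $E(b,\sigma(a))$. Lemma \ref{meet} gives $E(a,b)$, so $\sigma$ fixes $e$. Thus $e$ is interdefinable with the sequence $(o_c)_c$.
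\end{proof}

We recall the remaining definitions, following \cite{Ad,Co}. Write $A\ind^M_C B$ if $A\ind^a_D B$ whenever $C\subseteq D\subseteq\acl(BC)$. Write $A\ind^{\thn}_C B$ if for every $B'\supseteq B$ there is $A'\equiv_{BC}A$ with $A'\ind^M_C B'$. The theory is \emph{rosy} if $\ind^{\thn}$ has local character in $\M^{\eq}$. A simple theory is \emph{$1$-based} if $A\ind^f_{\bdd(A)\cap\bdd(B)}B$ for all $A,B\subset\M^{\eq}$.

\begin{proof}[Proof of Theorem \ref{B}(4)]
For $A\subset\M^{\eq}$, put $A^\circ=\acl^{\eq}(A)\cap\M$. By weak elimination of imaginaries, $\acl^{\eq}(A^\circ)=\acl^{\eq}(A)$. Hence $A\mapsto A^\circ$ is an isomorphism from the lattice of algebraically closed subsets of $\M^{\eq}$ to that of $\M$.

Base monotonicity of $\ind^a$ is a property of this lattice. So if $T$ is modular, then so is $T^{\eq}$, and $\ind^M=\ind^a$ in $\M^{\eq}$. By (F2), $\ind^a$ has extension, which gives $\ind^{\thn}=\ind^a$. It also has local character, so $T$ is rosy.

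Now suppose that $T$ is simple. Let $A,B\subset\M^{\eq}$ and $C=A^\circ\cap B^\circ$. By part (2), $A^\circ\ind^f_C B^\circ$. By (F3), $\bdd(A)\ind^f_C\bdd(B)$. Since $C\subseteq\bdd(A)\cap\bdd(B)\subseteq\bdd(B)$, base monotonicity shows that $T$ is $1$-based.
\end{proof}

\section{Free homogeneous structures}

\begin{proof}[Proof of Theorem \ref{A}]
The theory $T$ has quantifier elimination. Define $A\ind_C B$ to mean that $A\cap B\subseteq C$ and that every tuple from $ABC$ satisfying a relation of the language lies in $AC$ or in $BC$. We check the six axioms.

Invariance and monotonicity are immediate. Stationarity follows from quantifier elimination, since a free amalgam is determined up to isomorphism by its two factors over the base. For freedom, let $A\ind_C B$ and $C\cap AB\subseteq D\subseteq C$. Then $A\cap B\subseteq D$, $AC\cap ABD=AD$ and $BC\cap ABD=BD$, so $A\ind_D B$.

For full existence, let $a,B,C$ be arbitrary, and form the abstract free amalgam of a copy of $Ca$ with $CB$ over $C$. Its finite substructures are free amalgams of members of the age, so they lie in the age. By compactness and quantifier elimination, it embeds in $\M$ over $CB$. The image of the copy of $a$ is as required.

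Taking $B=\acl(C)$ here shows that every element outside $C$ has a $C$-conjugate outside $\acl(C)$. Thus $\acl(C)=C$ for every $C$. This gives the closure axiom, and also modularity.

Theorem \ref{B} now gives every assertion except those about ranks. Let $a\in\M$ be a single element and let $B\subseteq B'\subset\M^{\eq}$. Since $(aB)^\circ=B^\circ\cup\{a\}$, Theorem \ref{B}(4) shows that $a\ind^{\thn}_B B'$ fails exactly when $a\in(B')^\circ\setminus B^\circ$. This happens at most once along an increasing chain of parameter sets, and it does happen for $\emptyset\subseteq\{a\}$. So $U^{\thn}(T)=1$. If $T$ is simple, Theorem \ref{B}(2) gives the same description of forking over real sets. Hence $T$ has $SU$-rank $1$, and in particular is supersimple.
\end{proof}

\begin{remark}\label{tournament}
In the theory of the generic tournament, let $A\ind_C B$ mean that $A\cap B\subseteq C$ and $a\to b$ for all $a\in A\setminus C$ and $b\in B\setminus C$. The six axioms are checked as above, so Theorem \ref{B} applies. However, this is not a free amalgamation theory. For a symmetric relation satisfying the axioms, full existence and Lemma \ref{basic}(a),(b) would give distinct vertices $a,b$ with $ab\equiv ba$, which is impossible in a tournament.
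\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} H. Adler, \emph{A geometric introduction to forking and thorn-forking}, J. Math. Log. 9 (2009).

\bibitem{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998).

\bibitem{Ch} A. Chernikov, \emph{$\SOP_2=\SOP_3$}, arXiv:2608.13291.

\bibitem{Co} G. Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. 82 (2017). Numbering follows the 2023 version with corrigenda, arXiv:1505.00762.

\bibitem{CH} G. Conant and J. Hanson, \emph{Separation for isometric group actions and hyperimaginary independence}, Fund. Math. 259 (2022); arXiv:2110.07763.

\bibitem{CK} G. Conant and A. Kruckman, \emph{Independence in generic incidence structures}, J. Symb. Log. 84 (2019).

\bibitem{EW} D. M. Evans and M. W. H. Wong, \emph{Some remarks on generic structures}, J. Symb. Log. 74 (2009).

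\bibitem{HKP} B. Hart, B. Kim and A. Pillay, \emph{Coordinatisation and canonical bases in simple theories}, J. Symb. Log. 65 (2000).

\bibitem{Ki} B. Kim, \emph{Simplicity, and stability in there}, J. Symb. Log. 66 (2001).

\bibitem{MT} D. Macpherson and K. Tent, \emph{Simplicity of some automorphism groups}, J. Algebra 342 (2011).

\bibitem{Mu2} S. Mutchnik, \emph{On $\NSOP_2$ theories}, arXiv:2206.08512.

\bibitem{MuC} S. Mutchnik, \emph{Conant-independence and generalized free amalgamation}, arXiv:2210.07527.

\bibitem{Mu3} S. Mutchnik, \emph{Properties of independence in $\NSOP_3$ theories}, arXiv:2305.09908.

\bibitem{MuR} S. Mutchnik, \emph{Some applications of the real strict order property hierarchy}, arXiv:2606.28740.

\bibitem{Ne} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) 27 (1976).

\bibitem{Pal} D. Palac\'in, \emph{Generalized amalgamation and homogeneity}, arXiv:1603.09694.

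\bibitem{Pat} R. Patel, \emph{A family of countably universal graphs without $\SOP_4$}, unpublished, 2006.

\bibitem{Sh} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996).

\end{thebibliography}

\end{document}
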